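\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{enumitem}

\newtheorem{mydef}{Definition}
\newtheorem{mylemma}{Lemma}
\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}{Corollary}

\newcommand{\defAs}{\coloneqq}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\Univ}{\ensuremath{\mathcal{V}}}
\newcommand{\HF}{\ensuremath{\mathsf{HF}}}
\newcommand{\BSR}{\ensuremath{\mathsf{BSR}}}
\newcommand{\ZF}{\ensuremath{\mathsf{ZF}}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\Uz}{\ensuremath{(\forall)_0}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\qin}{\mathsf{in}}
\newcommand{\qacc}{\mathsf{acc}}
\newcommand{\qrej}{\mathsf{rej}}
\newcommand{\nxt}{\vartriangleright}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title{Undecidability of the satisfiability problem for\\ the Bernays--Sch\"onfinkel--Ramsey class\\ over the well-founded sets}
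\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bernays--Sch\"onfinkel--Ramsey class of set theory consists of the prenex $\exists^*\forall^*$-sentences in the language of membership and equality. Its decision problem over the von Neumann universe is a central question of computable set theory, and a positive solution was published by Omodeo and Policriti in 2012.

We prove that the problem is in fact undecidable, so that the published theorem does not hold. Formulae whose quantifiers are all universal and restricted can simulate counter machines, and their projections define every recursively enumerable relation on the Zermelo numerals. Undecidability holds for ordinary, finite, and hereditarily finite models alike. It holds already for the prefix $\exists^*\forall\forall\forall\forall$, and also for the prefix $\exists\exists\exists\forall^*$.

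Moreover, the $\exists^*\forall\forall\forall\forall$-sentences with hereditarily finite witnesses are recursively inseparable from those refutable from the axiom of Extensionality alone. Hence no consistent, effectively axiomatized set theory with the empty set, adjunction, and Extensionality settles all such sentences.
\end{abstract}

\section*{Introduction}

Computable Set Theory \cite{CFO89} seeks the line that separates the decidable fragments of set theory from the undecidable ones. Starting from Multi-Level Syllogistic \cite{FOS80}, it has approached that line in two ways.

The first way is to add operators to a quantifier-free language. Here the Cartesian product has been the main test case. Cantone and Ursino \cite{CU24} proved that Boolean set theory stays decidable when it is extended with the unordered product
\[
y \otimes z \defAs \big\{\{u,v\} \mid u \in y,\ v \in z\big\}.
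\]
They have since shown that satisfiability is \textsf{NEXPTIME}-complete for both the unordered and the ordered product \cite{CU26}.

The second way is to keep only $\in$ and $=$ and to add quantifiers. Breban, Ferro, Omodeo, and Schwartz \cite{BFOS81} gave a decision procedure for formulae with restricted universal quantifiers $(\forall y \in z)$ in which no bound $z$ is itself quantified. For unrestricted quantifiers, decidability was obtained for the prefix $\exists^*\forall$ by Omodeo, Parlamento, and Policriti \cite{OPP96}. Bell\`e and Parlamento obtained it for $\exists^*\forall\forall$, both in the von Neumann universe \cite{BP06} and in the hereditarily finite sets \cite{BP08}. In the other direction, satisfiability is undecidable once restricted existential quantifiers may follow restricted universal ones \cite{PP93,COP20}.

Between these results lies the \emph{Bernays--Sch\"onfinkel--Ramsey class} (\BSR) of all $\exists^*\forall^*$-sentences. In pure logic this class is decidable \cite{Ram30}. In set theory it is much more expressive: Parlamento and Policriti \cite{PP88} found that it can assert the existence of infinite sets. Omodeo and Policriti published a proof that its satisfiability problem over the von Neumann universe is semi-decidable \cite{OP10}, and then a proof that it is decidable \cite{OP12}. On that account, undecidability would begin only when an existential quantifier occurs in the scope of a universal one.

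\smallskip

We show that no such quantifier is needed: \emph{the set-theoretic \BSR\ class is undecidable}. More precisely, we prove the following.
\begin{itemize}[label=--]
\item Every recursively enumerable (r.e.) relation on the Zermelo numerals is defined by an $\exists^*\forall^*$-formula whose universal quantifiers are restricted (Theorem~\ref{th:re}). Consequently, truth of \BSR-sentences is undecidable, both in the von Neumann universe and in the hereditarily finite sets (Theorem~\ref{th:main}).
\item Four universal quantifiers suffice. For this prefix, the sentences with hereditarily finite witnesses cannot be recursively separated from those refutable from Extensionality (Theorem~\ref{th:four}).
\item Three existential quantifiers suffice as well (Theorem~\ref{th:three}).
\end{itemize}
It follows that the decidable class of \cite{BFOS81} becomes undecidable if one may require a single set to be transitive. It also follows that \ZF, which settles every $\exists^*\forall\forall$-sentence \cite{BP06}, leaves some $\exists^*\forall\forall\forall\forall$-sentence undecided, provided that it is consistent.

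Theorem~\ref{th:main} contradicts the main theorem of \cite{OP12}. We have not examined the proof given there, and we do not claim to identify the step at which it fails. Our refutation is direct. It consists of Definition~\ref{def:Phi} and three short lemmas, and it uses nothing beyond the undecidability of counter machines. The semi-decidability theorem of \cite{OP10} is compatible with our results, and none of our proofs uses it.

\smallskip

The idea is best explained in terms of the unordered product. We represent a computation by a chain of pairs
\[
v_0 = \{v_1,a_0\}, \quad v_1 = \{v_2,a_1\}, \quad v_2 = \{v_3,a_2\}, \quad \ldots,
\]
where the $v_j$ belong to a set $V$ and the counter values $a_j$ belong to a set $A$. Thus we would like to say that every non-final member of $V$ lies in $V \otimes A$. A universal formula can bound the number of members of $v_j$. It seems unable to say that $v_j$ \emph{has} a member in $V$, and so to prevent the chain from breaking off early.

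Suppose, however, that the counter values are the Zermelo numerals $\emptyset, \{\emptyset\}, \{\{\emptyset\}\},\ldots$. A chain that breaks off at $v_j$ has $v_j = \{a_j\}$, and this set is the next numeral. If we keep that numeral in $A$ and require $V \cap A = \emptyset$, the chain is forced to continue. Extensionality thus supplies the missing existential quantifier. Its use as a source of new sets goes back to the infinity formula of \cite{PP88}. The new point is that the sets so produced can carry unbounded data, since one numeral can serve arbitrarily many links of the chain.

\smallskip

Section~\ref{se:fragment} introduces the restricted universal formulae and the machines we use. Section~\ref{se:main} contains the basic simulation and the undecidability theorem. In Section~\ref{se:four} we replace the numerals by a different sequence of sets, which saves one quantifier and removes the need for Foundation. In Section~\ref{se:three} we reduce the number of free variables to three. Section~\ref{se:conclusion} lists the cases that remain open.

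\section{The fragment \Uz}\label{se:fragment}

Our language has the relation symbols $\in$ and $=$, and no constants or function symbols. A \Uz-\textsc{formula} is a finite conjunction of formulae of the form
\begin{equation}\label{eq:conjunct}
(\forall y_1 \in z_1)\cdots(\forall y_m \in z_m)\,\psi,
\end{equation}
where $m \geq 0$, the formula $\psi$ is quantifier-free, and each $z_i$ is either a free variable or one of $y_1,\ldots,y_{i-1}$. Its \textsc{width} is the largest $m$ among its conjuncts.

\subsection{Semantics of \Uz}

We write \Univ\ for the von Neumann universe of all well-founded sets and \HF\ for the collection of the hereditarily finite sets. A \textsc{model} of a formula is an assignment of sets to its free variables that makes it true in \Univ. The model is \textsc{finite} (resp., \textsc{hereditarily finite}) if all the assigned sets are. The \textsc{ordinary}, \textsc{finite}, and \textsc{hereditarily finite satisfiability problems} ask whether a given formula has a model of the corresponding kind. We use the same letter for a variable and for its value.

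The conjunct \eqref{eq:conjunct} abbreviates
\[
\forall y_1 \cdots \forall y_m\,(y_1 \in z_1 \wedge \cdots \wedge y_m \in z_m \rightarrow \psi),
\]
and universal quantifiers distribute over conjunctions. Hence, if $\Phi$ is a \Uz-formula of width $m$ with $n$ free variables, its existential closure is logically equivalent to a \BSR-sentence with prefix $\exists^n\forall^m$. We denote this sentence by $\exists\Phi$.

By definition, $\exists\Phi$ is true in \Univ\ exactly when $\Phi$ has a model. Since \HF\ is transitive and the quantifiers of $\Phi$ are restricted, $\exists\Phi$ is true in \HF\ exactly when $\Phi$ has a hereditarily finite model. The latter property is r.e., because $\Phi$ can be evaluated effectively on hereditarily finite sets.

We shall mostly state \Uz-formulae in words. For example, the conditions ``$x$ is empty'', ``$x \subseteq y \cup z$'', and ``$x$ is the disjoint union of $y_1,\ldots,y_k$'' have width $1$. The condition ``every $v \in W$ has at most one member in $A$'' stands for
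\[
(\forall v \in W)(\forall a \in v)(\forall a' \in v)\,(a \in A \wedge a' \in A \rightarrow a = a').
\]

The \textsc{(Zermelo) numerals} are defined by $\num{0} \defAs \emptyset$ and $\num{n+1} \defAs \{\num{n}\}$.

\subsection{Counter machines}

It is convenient to let a machine attend to its counters in cyclic order.

\begin{mydef}\rm
Let $r \geq 2$. An \textsc{$r$-counter machine} $\M$ has a finite set $Q$ of states, containing three distinct states $\qin$, $\qacc$, and $\qrej$. The states $\qacc$ and $\qrej$ are \textsc{final}. For each non-final state $q$ and each \textsc{flag} $f \in \{0,1\}$, the machine specifies a next state $\nu(q,f) \in Q$ and an increment $\delta(q,f) \in \{-1,0,1\}$, where $\delta(q,0) \neq -1$.

The \textsc{run} of $\M$ on the input $(n_0,\ldots,n_{r-1}) \in \Nats^r$ starts with $q_0 \defAs \qin$. As long as $q_j$ is not final, it continues with
\[
f_j \defAs \min(n_j,1), \qquad q_{j+1} \defAs \nu(q_j,f_j), \qquad n_{j+r} \defAs n_j + \delta(q_j,f_j).
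\]
The machine \textsc{accepts} (resp., \textsc{rejects}) the input if the run reaches $\qacc$ (resp., $\qrej$).
\end{mydef}

Thus $n_j$ is the value of the counter inspected at step $j$, and that counter is inspected again at step $j+r$. An ordinary counter machine is put in this form by storing $j \bmod r$ in the state and inserting idle steps. We can therefore use the following classical facts \cite{Min67}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} For every r.e.\ relation $R \subseteq \Nats^k$ there is a machine with at least $k$ counters that accepts $(n_0,\ldots,n_{k-1},0,\ldots,0)$ if and only if $(n_0,\ldots,n_{k-1}) \in R$.
\item\label{M2} From a Turing machine one can compute a $2$-counter machine that accepts, rejects, or runs forever on $(0,0)$ according as the Turing machine accepts, rejects, or runs forever on the empty input.
\end{enumerate}
By \ref{M2}, the set of the $2$-counter machines that accept $(0,0)$ is r.e.-complete. It is also \emph{recursively inseparable} from the set of those that reject $(0,0)$: no recursive set includes the former and is disjoint from the latter.

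\section{The satisfiability problem for \Uz-formulae}\label{se:main}

Fix an $r$-counter machine $\M$. We describe its accepting runs by a \Uz-formula.

\subsection{The formula associated with a machine}

The free variables of the formula are $x_0,\ldots,x_{r-1}$, which hold the input, together with
\[
o,\quad t,\quad A,\quad s,\quad V,\quad W,\quad V_q \ \ (q \in Q).
\]
The set $A$ will be an initial segment of the numerals, running from $o$ to $t$. The members of $V$ will be the steps of the run, $s$ being the first, and $V_q$ will collect the steps taken in state $q$. In this section, we say that $v$ \emph{has flag} $0$ if $o \in v$, and that it has flag $1$ otherwise.

\begin{mydef}\label{def:Phi}\rm
The formula $\Phi_\M$ is the conjunction of the following conditions. In \ref{C4} and \ref{C5} there is one conjunct for each non-final state $q$ and each flag $f$.
\begin{enumerate}[label=(A\arabic*)]
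\item\label{A1} $o$ is empty; $t \in A$; and $x_i \in A$ and $x_i \neq t$, for $i<r$.
\item\label{A2} Every $a \in A$ is a subset of $A$, has at most one member, and satisfies $t \notin a$.
\end{enumerate}
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $V$ is the disjoint union of all the $V_q$; $W$ is the union of the $V_q$ with $q$ non-final; $V_{\qrej}$ is empty; $V$ and $A$ are disjoint; and $s \in V_{\qin}$.
\item\label{C2} Every $v \in W$ is a subset of $V \cup (A \setminus \{t\})$ and has at most one member in $A$.
\item\label{C3} For $i<r$: if $s = v_0 \ni v_1 \ni \cdots \ni v_i$ is a chain of members of $W$, then $x_i \in v_i$.
\item\label{C4} If $v \in V_q$ has flag $f$ and $v' \in v \cap V$, then $v' \in V_{\nu(q,f)}$.
\item\label{C5} Let $v_0 \ni v_1 \ni \cdots \ni v_r$ be a chain of members of $W$, where $v_0 \in V_q$ has flag $f$. Let $a \in v_0 \cap A$ and $a' \in A$ satisfy $a' \in a$, or $a' = a$, or $a \in a'$, according as $\delta(q,f)$ is $-1$, $0$, or $1$. Then $a' \in v_r$.
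\end{enumerate}
\end{mydef}

All these conditions are \Uz-formulae. The widest is \ref{C5}, with $r+3$ quantifiers. For instance, when $r=2$, $f=1$, and $\delta(q,1)=1$, it reads
\begin{multline*}
(\forall v_0 \in V_q)(\forall v_1 \in v_0)(\forall v_2 \in v_1)(\forall a \in v_0)(\forall a' \in A)\\
\big(o \notin v_0 \wedge v_1 \in W \wedge v_2 \in W \wedge a \in A \wedge a \in a' \ \rightarrow\ a' \in v_2\big).
\end{multline*}

\subsection{From runs to models}

\begin{mylemma}\label{le:build}
If $\M$ accepts $(n_0,\ldots,n_{r-1})$, then $\Phi_\M$ has a hereditarily finite model in which $x_i = \num{n_i}$ for $i<r$.
\end{mylemma}
\begin{proof}
Let $q_T = \qacc$ be the last state of the run, and let $N$ exceed all the numbers $n_j$ with $j<T+r$. Put $x_i \defAs \num{n_i}$, $o \defAs \emptyset$, $t \defAs \num{N}$, and $A \defAs \{\num{0},\ldots,\num{N}\}$. Then \ref{A1} and \ref{A2} hold. Next, put
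\[
v_T \defAs A, \qquad v_j \defAs \{v_{j+1},\num{n_j}\} \quad \text{for } j = T-1,\ldots,0.
\]
The ranks of $v_T,v_{T-1},\ldots,v_0$ increase strictly, starting from the rank of $A$. So these sets are pairwise distinct and none of them belongs to $A$. Finally, put
\[
s \defAs v_0, \quad V \defAs \{v_0,\ldots,v_T\}, \quad W \defAs V \setminus \{v_T\}, \quad V_q \defAs \{v_j \mid q_j = q\}.
\]

For $j<T$ we have $v_j \cap V = \{v_{j+1}\}$ and $v_j \cap A = \{\num{n_j}\}$, so that $v_j$ has flag $f_j$. This gives \ref{C1}, \ref{C2}, and \ref{C4}. The only $\ni$-chains in $W$ are those of the form $v_j \ni v_{j+1} \ni \cdots \ni v_{j+i}$ with $j+i<T$. Hence \ref{C3} holds. In \ref{C5}, applied to a chain starting at $v_j$, we necessarily have $a = \num{n_j}$ and $a' = \num{n_{j+r}}$, and the latter set belongs to $v_{j+r}$.
\end{proof}

\subsection{From models to runs}

None of the conditions of Definition~\ref{def:Phi} says that a step has a successor. The next lemma shows that they nevertheless imply it.

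\begin{mylemma}\label{le:key}
In every model of $\Phi_\M$:
\begin{enumerate}[label=(\alph*)]
\item\label{keyA} there is an $N \in \Nats$ such that $t = \num{N}$ and $A = \{\num{0},\ldots,\num{N}\}$;
\item\label{keyB} every $v \in W$ has a member in $V$.
\end{enumerate}
\end{mylemma}
\begin{proof}
By \ref{A2}, each member of $A$ is either empty or the singleton of a member of $A$. By induction on rank, each member of $A$ is therefore a numeral. In particular, $t = \num{N}$ for some $N$. Since $A$ is transitive, it contains all the numerals below any of its members. It does not contain $\num{N+1} = \{t\}$, again by \ref{A2}. This proves \ref{keyA}.

Suppose that $v \in W$ has no member in $V$. By \ref{C2}, either $v = \emptyset = \num{0}$, or $v = \{\num{n}\} = \num{n+1}$ for some $n<N$. In both cases $v \in A$, by \ref{keyA}. But $v \in V$, and $V$ is disjoint from $A$ by \ref{C1}. This contradiction proves \ref{keyB}.
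\end{proof}

\begin{mylemma}\label{le:read}
In every model of $\Phi_\M$ there are numbers $n_0,\ldots,n_{r-1}$ such that $x_i = \num{n_i}$ for $i<r$, and $\M$ accepts $(n_0,\ldots,n_{r-1})$.
\end{mylemma}
\begin{proof}
Let $N$ be as in Lemma~\ref{le:key}. By \ref{A1}, each $x_i$ is a numeral $\num{n_i}$. Consider the run of $\M$ on $(n_0,\ldots,n_{r-1})$.

Put $v_0 \defAs s$. As long as $v_j \in W$, use Lemma~\ref{le:key}\ref{keyB} to select $v_{j+1} \in v_j \cap V$. Since membership is well-founded, the sequence stops at some $v_T \in V \setminus W$. By \ref{C1}, $v_T \in V_{\qacc}$. We prove by induction on $j \leq T$ that
\begin{enumerate}[label=(\roman*)]
\item $q_j$ is defined and $v_j \in V_{q_j}$;
\item if $j<T$, then $v_j \cap A = \{\num{n_j}\}$.
\end{enumerate}

For $j=0$, assertion (i) is part of \ref{C1}. Let $j>0$. Since $v_{j-1} \in W \cap V_{q_{j-1}}$, the state $q_{j-1}$ is not final, so $q_j$ is defined. By (ii) for $j-1$, the set $v_{j-1}$ has flag $f_{j-1}$. Hence $v_j \in V_{q_j}$, by \ref{C4}.

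Concerning (ii), by \ref{C2} it is enough to show that $\num{n_j} \in v_j$. For $j<r$, this is \ref{C3}. Let $j \geq r$. Then $\num{n_{j-r}} \in v_{j-r} \cap A$, so that $n_{j-r}<N$ by \ref{C1} and \ref{C2}. Thus $n_j \leq N$, and $\num{n_j} \in A$. We may therefore apply \ref{C5} to the chain $v_{j-r} \ni \cdots \ni v_j$, with $a = \num{n_{j-r}}$ and $a' = \num{n_j}$. This yields $\num{n_j} \in v_j$.

In conclusion, $v_T \in V_{q_T} \cap V_{\qacc}$, and so $q_T = \qacc$.
\end{proof}

\subsection{Undecidability}

Given an r.e.\ relation $R \subseteq \Nats^k$, take a machine $\M$ as in \ref{M1} and add to $\Phi_\M$ the conjuncts $x_i = o$ for $k \leq i<r$. From Lemmas~\ref{le:build} and \ref{le:read} we obtain a counterpart, for universal formulae, of the Diophantine representation of r.e.\ sets.

\begin{mytheorem}\label{th:re}
For every r.e.\ relation $R \subseteq \Nats^k$ there is a \Uz-formula $\Phi(x_0,\ldots,x_{k-1},\vec y\,)$ such that, for all sets $x_0,\ldots,x_{k-1}$, the following are equivalent:
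\begin{enumerate}[label=(\alph*)]
\item $(x_0,\ldots,x_{k-1}) = (\num{n_0},\ldots,\num{n_{k-1}})$ for some $(n_0,\ldots,n_{k-1}) \in R$;
\item $\Phi$ holds for some sets $\vec y$;
\item $\Phi$ holds for some hereditarily finite sets $\vec y$.
\end{enumerate}
\end{mytheorem}

Now let $r=2$. The formula $\Phi_\M \wedge x_0 = o \wedge x_1 = o$ has width $5$ and is computable from $\M$. It has a hereditarily finite model if $\M$ accepts $(0,0)$, and no model at all otherwise. In view of \ref{M2}, we have proved:

\begin{mytheorem}\label{th:main}
The ordinary, the finite, and the hereditarily finite satisfiability problems for \Uz-formulae are undecidable; indeed, every r.e.\ set is many-one reducible to each of them. Consequently, the truth of \BSR-sentences is undecidable, both in \Univ\ and in \HF.
\end{mytheorem}

For each finite rank there are only finitely many assignments to try. Hence:

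\begin{mycorollary}
No computable function of $\Phi$ bounds the least rank of a hereditarily finite model of $\Phi$, as $\Phi$ ranges over the \Uz-formulae that have one.
\end{mycorollary}

Call a \Uz-formula \textsc{simple} if all the bounds $z_i$ in its conjuncts \eqref{eq:conjunct} are free variables. Satisfiability of simple formulae is decidable \cite{BFOS81}. A single non-simple conjunct is enough to change this.

\begin{mycorollary}
Satisfiability is undecidable for formulae of the form
\[
\Phi' \ \wedge\ (\forall y \in U)(\forall y' \in y)(y' \in U),
\]
where $\Phi'$ is simple.
\end{mycorollary}
\begin{proof}
Let $\Phi$ be a \Uz-formula and let $U$ be a new variable. To form $\Phi'$, add a conjunct $x \in U$ for each free variable $x$ of $\Phi$, and replace each conjunct \eqref{eq:conjunct} of $\Phi$ by
\[
(\forall y_1 \in U)\cdots(\forall y_m \in U)\,(y_1 \in z_1 \wedge \cdots \wedge y_m \in z_m \rightarrow \psi).
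\]
If $U$ is a transitive set containing the values of the free variables of $\Phi$, then $\Phi$ and $\Phi'$ have the same truth value. Such a set $U$ always exists, so Theorem~\ref{th:main} applies.
\end{proof}

\section{The satisfiability problem with four universal quantifiers}\label{se:four}

From now on, $\M$ is a $2$-counter machine, and its input is $(0,0)$.

Condition \ref{C5} needs five quantifiers because it mentions three steps and two numerals at once. To save one of them, we let a step store a number by including a whole segment of a fixed sequence of sets. Two segments can be compared with a single quantifier. For the argument of Lemma~\ref{le:key} to survive, each segment must itself be a term of the sequence. In addition, consecutive terms must be recognizable without quantifiers. Both requirements are met by a sequence with
\[
t_i = \{t_{i+2},t_{i+3},\ldots\},
\]
in which two distinct terms are consecutive exactly when neither belongs to the other.

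\subsection{A formula of width four}

The free variables are now
\[
A,\ A_0,\ A_1,\ A_2, \quad t_0,\ t_1,\ t_2,\ b, \quad s,\ V,\ W,\ V_q\ (q \in Q), \quad R_0,\ R_1,\ R_2.
\]
Subscripts of $A_i$ and $R_i$ are read modulo $3$. We write $x \nxt y$ for the quantifier-free formula
\[
x \notin y \ \wedge\ y \notin x \ \wedge\ \bigvee_{i<3}\,(x \in A_i \wedge y \in A_{i+1}).
\]
In this section, $v$ \emph{has flag} $0$ if $t_2 \in v$, and it has flag $1$ otherwise.

\begin{mydef}\label{def:Psi}\rm
The formula $\Psi_\M$ is the conjunction of \ref{C1} and the following conditions. Here $x,y,y'$ range over $A$, and there is one conjunct for each relevant choice of a non-final state $q$, a flag $f$, and an index $i<3$.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $A$ is the disjoint union of $A_0,A_1,A_2$; $t_0 \in A_0$ and $t_0 \subseteq A$; $t_0 \nxt t_1$ and $t_1 \nxt t_2$; $b \in A$ and $b \neq t_1$.
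\item\label{B2} If $x \nxt y$ and $x \nxt y'$, then $y = y'$.
\item\label{B3} If $x \nxt b$, then $x$ is empty. If $x \nxt y$ and $y \neq b$, then $y \subseteq x$, and $y \nxt z$ for every $z \in x \setminus y$.
\end{enumerate}
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $W$ is the disjoint union of $R_0,R_1,R_2$. Every $v \in W$ satisfies $b \in v$ and $v \subseteq V \cup t_0$.
\item\label{D2} If $v \in W$ and $x \in v$, and if $y \in x$ or $x \nxt y$, then $y \in v$.
\item\label{D3} If $v \in R_i$, $x \nxt y$, $x \notin v$, and $y \in v$, then $y \in A_{i+2}$.
\item\label{D4} $t_2 \in s$, and $t_2 \in v$ for every $v \in s \cap W$.
\item\label{D5} If $v \in V_q$ has flag $f$ and $v' \in v \cap V$, then $v' \in V_{\nu(q,f)}$.
\item\label{D6} Let $v \ni v' \ni v''$ be a chain of members of $W$, where $v \in V_q \cap R_i$ has flag $f$. Then $v'' \in R_{i+\delta(q,f)}$, and $v$ and $v''$ have the same members in $A \setminus A_k$. Here $k = i+2$ if $\delta(q,f)=1$, and $k = i+1$ otherwise.
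\end{enumerate}
\end{mydef}

Condition \ref{D6} uses the four quantifiers $(\forall v \in W)(\forall v' \in v)(\forall v'' \in v')(\forall z \in A)$. Every other condition is a conjunction of formulae with at most three. So $\Psi_\M$ has width $4$.

\begin{mylemma}\label{le:build4}
If $\M$ accepts, then $\Psi_\M$ has a hereditarily finite model.
\end{mylemma}
\begin{proof}
Let $q_T = \qacc$, and choose $L$ with $n_j \leq L-2$ for all the numbers $n_j$ of the run. Put
\[
t_L \defAs \{\{\emptyset\}\}, \qquad t_{L-1} \defAs \emptyset, \qquad t_i \defAs \{t_{i+2},\ldots,t_L\} \quad \text{for } i = L-2,\ldots,0.
\]
By downward induction on $i<L$, the set $t_i$ has exactly $L-1-i$ members and $t_i,\ldots,t_L$ are pairwise distinct. (The only two of equal size are $t_L$ and $t_{L-2} = \{t_L\}$.) None of these sets is $\{\emptyset\}$. Therefore $t_j \in t_i$ if and only if $j \geq i+2$.

Put $b \defAs t_L$, $A \defAs \{t_0,\ldots,t_L\}$, and $A_i \defAs \{t_j \mid j \equiv i \pmod 3\}$. Then $t_i \nxt t_j$ if and only if $j = i+1$, and \ref{B1}--\ref{B3} follow.

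Next, put $v_T \defAs A$ and $v_j \defAs \{v_{j+1}\} \cup t_{n_j}$ for $j<T$. Define $s$, $V$, $W$, and the $V_q$ as in Lemma~\ref{le:build}, and let
\[
R_i \defAs \{v_j \mid j<T,\ n_j \equiv i \pmod 3\}.
\]
As before, the $v_j$ are pairwise distinct and lie outside $A$. For $j<T$ we have
\[
v_j \cap V = \{v_{j+1}\} \qquad\text{and}\qquad v_j \cap A = \{t_{n_j+2},\ldots,t_L\}.
\]
In particular, $v_j$ has flag $f_j$. Conditions \ref{C1} and \ref{D1}--\ref{D5} can be read off from these identities. As for \ref{D6}, passing from $t_n$ to $t_{n+1}$ removes only $t_{n+2} \in A_{n+2}$, while passing from $t_n$ to $t_{n-1}$ adds only $t_{n+1} \in A_{n+1}$.
\end{proof}

\subsection{Satisfiability in extensional structures}

We prove the converse in greater generality. An \textsc{extensional structure} is a domain with a binary relation, still written $\in$, in which distinct elements have distinct collections of members. The relation need not be well-founded, and no other axiom is assumed. Set notation will refer to these collections of members.

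Fix an extensional structure and an assignment that satisfies $\Psi_\M$ in it. We first extend $t_0,t_1$ to a sequence
\[
t_0 \nxt t_1 \nxt t_2 \nxt \cdots, \qquad\text{with } t_i \in A_i.
\]
Suppose that $t_i \nxt t_{i+1}$ and $t_{i+1} \neq b$. These two elements are distinct, because $A_i$ and $A_{i+1}$ are disjoint, and $t_{i+1} \subseteq t_i$ by \ref{B3}. By extensionality there is some $z \in t_i \setminus t_{i+1}$. Every such $z$ satisfies $t_{i+1} \nxt z$, so $z$ is unique by \ref{B2}. We call it $t_{i+2}$. For $i=0$, this agrees with the given value of $t_2$, again by \ref{B2}. If instead $t_{i+1} = b$, the sequence ends there. It may also be infinite.

Whenever $t_{i+2}$ is defined, we have
\begin{equation}\label{eq:step}
t_i = t_{i+1} \cup \{t_{i+2}\} \qquad\text{and}\qquad t_{i+2} \notin t_{i+1}.
\end{equation}
Hence, if $m \leq n$ and $t_{n+1}$ is defined,
\begin{equation}\label{eq:segment}
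t_n \subseteq t_m \subseteq A \qquad\text{and}\qquad t_m \setminus t_n = \{t_{m+2},\ldots,t_{n+1}\}.
\end{equation}

We say that $v \in W$ \textsc{stores} the number $n$ if $n+2$ is the least index $j \geq 2$ such that $t_j$ is defined and belongs to $v$.

\begin{mylemma}\label{le:store}
If $v \in W$ stores $n$, then $v \cap A = t_n$, $v \in R_n$, $v$ has flag $\min(n,1)$, and $v$ has a member in $V$.
\end{mylemma}
\begin{proof}
By \ref{C1} and \ref{D1}, $v \cap A \subseteq t_0$. None of $t_2,\ldots,t_{n+1}$ belongs to $v$, so \eqref{eq:segment} gives $v \cap A \subseteq t_n$.

For the converse inclusion, we have $t_n = t_{n+1} \cup \{t_{n+2}\} \subseteq A$ and $t_{n+2} \in v$. If $t_{n+2} = b$, then $t_{n+1}$ is empty by \ref{B3}. Otherwise $t_{n+1} = t_{n+2} \cup \{t_{n+3}\}$, and this is included in $v$ by \ref{D2} with $x = t_{n+2}$. Thus $v \cap A = t_n$.

Since $t_n \nxt t_{n+1}$, we have $t_{n+1} \in A \setminus t_n$, and so $t_{n+1} \notin v$. Let $v \in R_i$. Condition \ref{D3}, with $x = t_{n+1}$ and $y = t_{n+2}$, gives $t_{n+2} \in A_{i+2}$. Hence $i \equiv n \pmod 3$. The assertion on the flag is immediate from the definitions.

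Finally, if $v$ had no member in $V$, then $v \subseteq t_0 \subseteq A$, so $v$ and $t_n$ would have the same members. By extensionality we would get $v = t_n \in A$, contradicting \ref{C1}.
\end{proof}

\begin{mylemma}\label{le:update}
Let $v \ni v' \ni v''$ be members of $W$, where $v \in V_q$ stores $n$. Then $v''$ stores $n+d$, where $d \defAs \delta(q,\min(n,1))$.
\end{mylemma}
\begin{proof}
By Lemma~\ref{le:store} and \ref{D6}, we have $v'' \in R_{n+d}$, and $v$ and $v''$ have the same members in $A \setminus A_k$, for a certain $k$.

We check first that $v''$ stores some number. If $t_{n+2} = b$, then $t_{n+2} \in v''$ by \ref{D1}. Otherwise $t_{n+3}$ is defined, and by \eqref{eq:step} both $t_{n+2}$ and $t_{n+3}$ belong to $t_n = v \cap A$. At least one of them lies outside $A_k$, and hence belongs to $v''$.

So $v''$ stores some $n''$. By Lemma~\ref{le:store}, $v'' \cap A = t_{n''}$ and $n'' \equiv n+d \pmod 3$. By \eqref{eq:segment}, $t_n$ and $t_{n''}$ differ in $|n-n''|$ consecutive terms of the sequence. All these terms lie in $A_k$, whence $|n-n''| \leq 1$. Together with the congruence, this gives $n'' = n+d$.
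\end{proof}

\begin{mylemma}\label{le:read4}
If $\Psi_\M$ is satisfied in some extensional structure, then $\M$ does not reject. If the structure is also well-founded, then $\M$ accepts.
\end{mylemma}
\begin{proof}
We construct a chain $v_0 \ni v_1 \ni \cdots$ with one term $v_j \in V_{q_j}$ for each state $q_j$ of the run, such that $v_j$ stores $n_j$ whenever $q_j$ is not final.

Let $v_0 \defAs s$, which stores $0$ by \ref{D4}. Suppose that $v_0,\ldots,v_j$ have been found and $q_j$ is not final. By Lemma~\ref{le:store}, $v_j$ has flag $f_j$ and has a member $v_{j+1} \in V$. By \ref{D5}, $v_{j+1} \in V_{q_{j+1}}$. If $q_{j+1}$ is not final, then $v_{j+1} \in W$, and it stores $n_{j+1}$. This follows from \ref{D4} when $j=0$, and from Lemma~\ref{le:update}, applied to $v_{j-1} \ni v_j \ni v_{j+1}$, when $j>0$.

Since $V_{\qrej}$ is empty, the run does not reach $\qrej$. In a well-founded structure the chain is finite, so the run ends, necessarily in $\qacc$.
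\end{proof}

By the completeness theorem for first-order logic, a sentence that fails in all extensional structures is refutable from Extensionality. Combining Lemmas~\ref{le:build4} and \ref{le:read4} with \ref{M2}, we therefore obtain:

\begin{mytheorem}\label{th:four}
The ordinary, the finite, and the hereditarily finite satisfiability problems are undecidable for \Uz-formulae of width $4$. Hence the truth of $\exists^*\forall\forall\forall\forall$-sentences is undecidable, both in \Univ\ and in \HF.

Moreover, among the \Uz-formulae $\Psi$ of width $4$, those with a hereditarily finite model are recursively inseparable from those for which $\exists\Psi$ is refutable from the axiom of Extensionality alone.
\end{mytheorem}

The second part of the theorem makes the result independent of the choice of a set theory. Recall that the axiom of Adjunction asserts the existence of $x \cup \{y\}$ for all $x$ and $y$.

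\begin{mycorollary}\label{co:theories}
Let $\mathcal{T}$ be a consistent theory that proves the axioms of Extensionality, Empty Set, and Adjunction. Then it is undecidable whether an $\exists^*\forall\forall\forall\forall$-sentence is provable in $\mathcal{T}$, and also whether it is consistent with $\mathcal{T}$. If $\mathcal{T}$ is r.e., some such sentence is independent of $\mathcal{T}$.
\end{mycorollary}
\begin{proof}
In any model of $\mathcal{T}$, each $h \in \HF$ is represented by a unique element whose members are exactly the representatives of the members of $h$. By induction on rank, distinct sets have distinct representatives. So the model contains a copy of \HF\ that is closed under taking members, and a \Uz-formula true of some hereditarily finite sets is true of their representatives.

By Lemma~\ref{le:build4}, $\mathcal{T}$ therefore proves $\exists\Psi_\M$ when $\M$ accepts. By Lemma~\ref{le:read4}, it refutes $\exists\Psi_\M$ when $\M$ rejects. Thus each of the sets
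\[
\{\M \mid \mathcal{T} \vdash \exists\Psi_\M\} \qquad\text{and}\qquad \{\M \mid \mathcal{T} \nvdash \neg\exists\Psi_\M\}
\]
separates the accepting machines from the rejecting ones, and neither is recursive. If $\mathcal{T}$ were r.e.\ and settled all the sentences $\exists\Psi_\M$, the first set would be recursive.
\end{proof}

For an example, let $\M$ search for a contradiction in \ZFC\ and accept when it finds one. The proofs of Lemmas~\ref{le:build4} and \ref{le:read4} can be carried out in \ZF. So \ZF\ proves that the $\forall^*\exists\exists\exists\exists$-sentence $\neg\exists\Psi_\M$ is equivalent to the consistency of \ZFC.

\section{The satisfiability problem with three free variables}\label{se:three}

So far we have used one free variable for each state of the machine. We now show that three free variables $X$, $t$, $s$ are enough, if the width may grow. The state is stored as a third number, so we assume that $Q = \{0,\ldots,m-1\}$. Numbers are represented by their distance from the top $t$ of a chain of numerals, and the role of each set is recognized from the pattern of membership in $X$ around it.

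\subsection{Cells and nodes}

We use the following terms.
\begin{itemize}[label=--]
\item A \textsc{cell} is a member of $X$ that belongs to some member of $X$.
\item For $i<m$, a set $a$ is an \textsc{$i$-cell} if there is a chain $t \ni a_0 \ni \cdots \ni a_i = a$ with $a_0,\ldots,a_i \in X$.
\item A \textsc{node of depth $1$} is either $s$, or a set outside $X$ that belongs to some member of $X$. For $i=1,2$, a \textsc{node of depth $i+1$} is a set outside $X$ that belongs to a node of depth $i$. A \textsc{node} is a node of depth $1$, $2$, or $3$.
\end{itemize}
Each of these notions is defined by restricted existential quantifiers. Below they occur only as hypotheses or under a negation. Hence their quantifiers become restricted universal ones, and the conditions are \Uz-formulae.

\begin{mydef}\rm
The formula $\Theta_\M(X,t,s)$ is the conjunction of the following conditions, where $q$ ranges over the non-final states.
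\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $t \in X$, $t \subseteq X$, $t$ is not a cell, and $s \notin X$. Every member of $X$ has at most one member.
\item\label{E2} Every member of a cell belongs to $X$ or is empty. Every $i$-cell, for $i<m$, is a subset of $X$, and so is every cell that belongs to a node.
\item\label{E3} No node has $t$ as a member, and no node has two distinct cells as members. A node of depth $1$ or $2$ has at most one member in $X$. A node of depth $3$ is a subset of $X$.
\item\label{E4} Every $\qin$-cell belongs to $s$. Every $0$-cell belongs to each $v \in s \setminus X$, and to each $v' \in v \setminus X$ for such a $v$. No $\qrej$-cell belongs to a node of depth $1$.
\item\label{E5} Let $v^1 \ni v^2 \ni v^3 \ni u \ni w^1$, where $v^1$ is a node of depth $1$ with a $q$-cell as a member, and $v^2,v^3,w^1 \notin X$. Let $a \in v^2$ and $a' \in v^3$ be cells, and let $c$ be a $0$-cell. Put $f=0$ if $a=c$, and $f=1$ otherwise. Then every $\nu(q,f)$-cell belongs to $w^1$. If $\nu(q,f)$ is not final, then in addition, for every $w^2 \in w^1 \setminus X$:
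\begin{itemize}[label=--]
\item $a' \in w^2$;
\item $a'' \in w^3$, for every $w^3 \in w^2 \setminus X$ and every $a'' \in X$ such that $a \in a''$, or $a''=a$, or $a'' \in a$, according as $\delta(q,f)$ is $-1$, $0$, or $1$.
\end{itemize}
\end{enumerate}
\end{mydef}

\subsection{Correctness of the encoding}

\begin{mylemma}\label{le:build3}
If $\M$ accepts, then $\Theta_\M$ has a hereditarily finite model.
\end{mylemma}
\begin{proof}
Let $q_T = \qacc$. Choose $N$ such that $m$ and all the numbers $n_j$ of the run are at most $N-3$. Put $t \defAs \num{N}$, and $c_n \defAs \num{N-1-n}$ for $n \leq N-2$. Put $v^1_T \defAs \{c_{\qacc},\emptyset\}$ and, for $j = T-1,\ldots,0$,
\begin{align*}
u_{j+1} &\defAs \{v^1_{j+1}\}, & v^3_j &\defAs \{c_{n_{j+1}},u_{j+1}\},\\
v^2_j &\defAs \{c_{n_j},v^3_j\}, & v^1_j &\defAs \{c_{q_j},v^2_j\}.
\end{align*}
Finally, let $s \defAs v^1_0$ and $X \defAs \{\num{1},\ldots,\num{N}\} \cup \{u_1,\ldots,u_T\}$.

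Inductively, each $v^i_j$ has exactly two members and no $u_j$ is a numeral. All the members of $X$ are singletons, so neither $\emptyset$ nor any $v^i_j$ belongs to $X$. It follows that:
\begin{itemize}[label=--]
\item the cells are $c_0,\ldots,c_{N-2}$, and all of them except $c_{N-2} = \{\emptyset\}$ are subsets of $X$;
\item the only $i$-cell is $c_i$;
\item the nodes of depth $i$ are the sets $v^i_j$, together with $\emptyset$ when $i \leq 2$.
\end{itemize}
Conditions \ref{E1}--\ref{E4} are immediate from this description. The only chains meeting the hypotheses of \ref{E5} are
\[
v^1_j \ni v^2_j \ni v^3_j \ni u_{j+1} \ni v^1_{j+1}, \qquad\text{for } j<T.
\]
For such a chain we have $q = q_j$, $a = c_{n_j}$, $a' = c_{n_{j+1}}$, and $f=f_j$. The condition then requires that $c_{q_{j+1}} \in v^1_{j+1}$ and, if $j+1<T$, that $c_{n_{j+1}} \in v^2_{j+1}$ and $c_{n_{j+2}} \in v^3_{j+1}$. All of these hold by construction.
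\end{proof}

There is no longer a variable for the empty set. In the converse direction, we must therefore prove that $\emptyset \notin X$, since this is what marks the lower end of the chain of cells.

\begin{mylemma}\label{le:shape}
In every model of $\Theta_\M$:
\begin{enumerate}[label=(\alph*)]
\item\label{shapeA} $t = \num{N}$ for some $N$, and $\num{1},\ldots,\num{N} \in X$;
\item\label{shapeB} if $u \in X$ is neither $t$ nor a cell, then $u$ has a member outside $X$;
\item\label{shapeC} every nonempty node has a member that is neither $t$ nor a cell;
\item\label{shapeD} $\emptyset \notin X$.
\end{enumerate}
\end{mylemma}
\begin{proof}
Let $u \in X$ be a subset of $X$. By \ref{E1}, $u$ is empty or is the singleton of a cell. By \ref{E1} and \ref{E2}, each cell is $\emptyset$, or $\{\emptyset\}$, or the singleton of a cell. By induction on rank, $u$ is a numeral $\num{k}$, and $\num{1},\ldots,\num{k} \in X$. Taking $u=t$ gives \ref{shapeA}. For an arbitrary such $u$, we cannot have $k>N$, since then $\num{N+1} \in X$ and $t$ would be a cell. So either $u=t$, or $k<N$ and $u$ is a cell. This proves \ref{shapeB}.

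If \ref{shapeC} failed for a node $v$, then by \ref{E3} we would have $v = \{a\}$ for a cell $a$. Now $a$ belongs to a member of $X$, which by \ref{E1} must be $\{a\}$. Thus $v \in X$, whereas all nodes lie outside $X$.

Concerning \ref{shapeD}, let $v$ be a node of least rank, which exists because $s$ is a node. Suppose that $v \neq \emptyset$, and let $w \in v$ be given by \ref{shapeC}. If $w \in X$, then by \ref{shapeB} some member of $w$ is a node of depth $1$. If $w \notin X$, then by \ref{E3} $v$ has depth $1$ or $2$, so $w$ is a node. Both cases contradict the choice of $v$. Hence $\emptyset$ is a node, and so $\emptyset \notin X$.
\end{proof}

\begin{mylemma}\label{le:read3}
If $\Theta_\M$ has a model, then $\M$ accepts.
\end{mylemma}
\begin{proof}
Let $t = \num{N}$. Since $t \in X$, $t \subseteq X$, and $\emptyset \notin X$, we have $N \geq 2$. The sets $c_n \defAs \num{N-1-n}$, for $n \leq N-2$, are cells. The last of them, $c_{N-2} = \{\emptyset\}$, is not a subset of $X$. By \ref{E2} it belongs to no node, and it is not an $i$-cell for any $i<m$. Hence $m \leq N-2$, and $c_i$ is the unique $i$-cell for each $i<m$.

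For each state $q_j$ of the run we construct a node $v^1_j$ of depth $1$ with $c_{q_j} \in v^1_j$. When $q_j$ is not final, we also construct a chain
\[
v^1_j \ni v^2_j \ni v^3_j \ni u_{j+1} \ni v^1_{j+1}
\]
such that $v^2_j,v^3_j \notin X$, $c_{n_j} \in v^2_j$, and $c_{n_{j+1}} \in v^3_j$.

We start with $v^1_0 \defAs s$, as \ref{E4} permits. Suppose that $v^1_j$ and all the earlier chains have been found, and that $q_j$ is not final. By Lemma~\ref{le:shape}\ref{shapeC}, $v^1_j$ has a member $v^2_j$ that is not a cell. By \ref{E3}, the only member of $v^1_j$ in $X$ is $c_{q_j}$. So $v^2_j \notin X$, and $v^2_j$ is a node of depth $2$. We have $c_{n_j} \in v^2_j$: this follows from \ref{E4} if $j=0$, and from \ref{E5}, applied to the preceding chain, if $j>0$.

In the same way, $v^2_j$ has a member $v^3_j \notin X$, which is a node of depth $3$. If $j=0$, then $c_{n_1} \in v^3_j$ by \ref{E4}. If $j>0$, then $c_{n_{j-1}}$ belongs to the node $v^2_{j-1}$, so that $n_{j-1} \leq N-3$. Hence $n_{j+1} \leq N-2$, the cell $c_{n_{j+1}}$ exists, and \ref{E5} gives $c_{n_{j+1}} \in v^3_j$.

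By Lemma~\ref{le:shape}\ref{shapeC}, $v^3_j$ has a member $u_{j+1}$ that is neither $t$ nor a cell, and $u_{j+1} \in X$ by \ref{E3}. By Lemma~\ref{le:shape}\ref{shapeB}, $u_{j+1}$ has a member $v^1_{j+1} \notin X$. This is a node of depth $1$. Condition \ref{E5}, applied to the chain just completed, gives $c_{q_{j+1}} \in v^1_{j+1}$.

The ranks of the nodes $v^1_j$ decrease strictly, so the run is finite. By \ref{E4} it does not reach $\qrej$. Therefore $\M$ accepts.
\end{proof}

From Lemmas~\ref{le:build3} and \ref{le:read3} and from \ref{M2}, we deduce:

\begin{mytheorem}\label{th:three}
The ordinary, the finite, and the hereditarily finite satisfiability problems are undecidable for \Uz-formulae with three free variables. Hence the truth of $\exists\exists\exists\forall^*$-sentences is undecidable, both in \Univ\ and in \HF.
\end{mytheorem}

\section{Concluding remarks}\label{se:conclusion}

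We have shown that the border between the decidable and the undecidable in set theory runs through the Bernays--Sch\"onfinkel--Ramsey class. Neither infinite sets nor product operators are needed to cross it. Restricted universal quantifiers, together with Extensionality, already describe arbitrary computations.

The hereditarily finite satisfiability problem for \Uz-formulae is r.e., so by Theorem~\ref{th:main} it is r.e.-complete. Granting the semi-decidability theorem of \cite{OP10}, the same holds for the truth of \BSR-sentences in \Univ, and that theorem is then optimal.

Two cases are not settled here. Measured by the number of universal quantifiers, the class $\exists^*\forall\forall$ is decidable \cite{BP06,BP08} and the class $\exists^*\forall\forall\forall\forall$ is not, which leaves $\exists^*\forall\forall\forall$. Measured by the number of free variables, three give undecidability, whereas a \Uz-formula with one free variable is satisfiable only if $\emptyset$ satisfies it. This leaves the case of two free variables, which is already enough to force infinite sets \cite{PP88}. The decidability of both cases would have followed from \cite{OP12}, and both should now be regarded as open.

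\end{document}
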